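\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\fr}{\mathrm f}
\newcommand{\bk}{\mathrm b}

\begin{document}
\title[Wedges of van der Waals gas of arbitrary angle]
{Expansion into vacuum of a wedge of van der Waals gas of arbitrary angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Expansion in vacuum; van der Waals gas; composite wave; hodograph transformation; two-point maximum principle; sonic degeneracy.}

\begin{abstract}
We study the self-similar potential flow produced when a wedge of van der Waals gas expands into vacuum. For the interaction of fan-shock-fan composite waves, Lai obtained a global solution when the leading fans are weak and the wedge angle and the equation of state satisfy three further conditions. We remove all three conditions. For every polytropic van der Waals isentrope with two inflection points and every half-angle in $(0,\pi/2)$, weak leading fans give a global, piecewise smooth, uniformly pseudo-supersonic solution with a Lipschitz vacuum boundary. The same proof treats fan waves and shock-fan waves of any strength at every angle. The main tool is a maximum principle which compares the characteristic angles at two ordered points of a level curve of the density. We also show that some restriction on the leading fans is necessary for this conclusion. For every such gas the wave pattern fails for dense, nearly flat wedges, and for some gases the interaction of the leading fans degenerates to a sonic state before it reaches the density of the shocks.
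\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Expansion into vacuum of a wedge of gas}
A gas at rest, with specific volume $\tau_0$, fills the wedge $\{x>0,\ |y|<x\tan\theta\}$, $0<\theta<\pi/2$, and is released into vacuum at $t=0$. Each face emits a planar wave, and the problem is to describe the interaction of the two waves near the tip. For polytropic ideal gases, Suchkow \cite{Suc} found an explicit solution at one special angle, Li \cite{Li1} solved the problem in the hodograph plane, and Li and Zheng \cite{LZ} obtained the physical solution for all $\theta$, using the characteristic decompositions of \cite{LZZ}.

We consider the polytropic van der Waals gas
\begin{equation}\label{van}
p(\tau)=\frac{\mathcal S}{(\tau-1)^\gamma}-\frac1{\tau^2},\qquad \tau=\frac1\rho>1,\quad 1<\gamma<2,
\end{equation}
where the constant $\mathcal S>0$ is such that
\begin{description}
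\item[(P)] $p'<0$ everywhere, $p''<0$ on an interval $(\tau_1^i,\tau_2^i)$, and $p''>0$ outside its closure.
\end{description}
The planar waves are then fans, shock-fan waves or fan-shock-fan waves, according to the value of $\tau_0$. Lai treated the first two cases in \cite{Lai1,Lai2}, under restrictions on $\theta$ and a monotonicity condition on the equation of state; the latter was removed in \cite{Lai6}. He treated the third case in \cite{Lai}, which is our starting point. Lai and Sheng \cite{LS} have since studied eight types of interaction, including these three, in a related ramp problem, again under conditions on the angle. Steady analogues are studied in \cite{Lai7}.

\subsection{Systems for potential flow}
Write $X=(\xi,\eta)=(x/t,y/t)$ and let $W=(u,v)$ be the velocity. Self-similar potential flow is governed by
\begin{equation}\label{SE}
\operatorname{div}(\rho\nabla\varphi)+2\rho=0,\qquad
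\tfrac12|\nabla\varphi|^2+h(\tau)+\varphi=0,\qquad \nabla\varphi=W-X,
\end{equation}
where $h'=\tau p'$. Put $q=|W-X|$ and $c=\tau\sqrt{-p'}$. The system is hyperbolic where the flow is pseudo-supersonic, that is, where $q>c$. We use the variable $\lambda=\ln\tau$ and denote $\mathrm d/\mathrm d\lambda$ by a dot. With the fundamental derivative $\G=-\tau p''/(2p')$,
\begin{equation}\label{thermo}
\dot c=(1-\G)c,\qquad \dot h=-c^2.
\end{equation}
When $0<\G<2$ we set $\bar A=\arccos\sqrt{\G/2}$.

\subsection{Oblique shocks and planar waves}
Across a shock, $\varphi$ and the normal mass flux $m$ are continuous. Subscripts $\fr$ and $\bk$ refer to the front and back states. We use the following facts from \cite[Propositions 1.1 and 1.2 and their proofs]{Lai}. There are $\tau_1^e<\tau_1^i$, $\tau_2^e>\tau_2^i$, and a smooth decreasing function $s_{po}:[\tau_1^e,\tau_2^i)\to(\tau_2^i,\tau_2^e]$ with $s_{po}(\tau_1^e)=\tau_2^e$ and $s_{po}'(\tau_1^e)=0$, such that for $\tau_\bk=s_{po}(\tau_\fr)$,
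\begin{equation}\label{post}
m^2:=-p'(\tau_\bk)=\frac{2h(\tau_\fr)-2h(\tau_\bk)}{\tau_\bk^2-\tau_\fr^2}\ \ge\ -p'(\tau_\fr).
\end{equation}
Equality holds only for $\tau_\fr=\tau_1^e$. These shocks satisfy Liu's entropy condition \cite{Liu}. They are called post-sonic, because the normal pseudo-velocity behind them is $c_\bk$. The one with $\tau_\fr=\tau_1^e$ is double-sonic.

In the upper planar wave $W=wn$, where $n=(-\sin\theta,\cos\theta)$. In a fan, $\dot w=c$ and $-X\cdot n=c-w$. Across a shock, $w$ increases by $m(\tau_\bk-\tau_\fr)$. There are three cases.
\begin{description}
\item[(F)] If $\tau_0\ge\tau_2^i$, one fan leads from $\tau_0$ to vacuum.
\item[(SF)] If $\tau_1^e\le\tau_0<\tau_2^i$, a shock from $\tau_0$ to $s_{po}(\tau_0)$ is followed by a fan.
\item[(FSF)] If $\tau_0<\tau_1^e$, a fan from $\tau_0$ to $\tau_1^e$ is followed by the double-sonic shock and a second fan.
\end{description}
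The heads of the two waves meet at a point $\mathrm P$ of the $\xi$-axis. In case (FSF), the cross characteristics from $\mathrm P$ reach the upper and lower shocks at points $\mathrm B$ and $\mathrm D$. Let $\tau_*$ be the specific volume at the head of the last fan. Let $\kappa$ be the ratio $\tau_\bk/\tau_\fr$ for the planar shock, with $\kappa=1$ in case (F), and put
\begin{equation}\label{star}
\lambda_*=\ln\tau_*,\qquad A_*=\arctan(\kappa\tan\theta),\qquad \sigma_*=A_*-\theta.
\end{equation}

\subsection{Main theorems}
Lai \cite[Theorem 1.6]{Lai} proved global existence in case (FSF), for small $\tau_1^e-\tau_0$, under the assumptions
\begin{description}
\item[(A1)] $0<\G<2$ and $\dot\G\ge0$ for $\tau\ge\tau_2^e$;
\item[(A2)] $\theta+2\sigma_*<\pi/2$;
\item[(A3)] $\pi/2+\min\{A_d,\theta\}>2\bar A(\tau_2^e)$.
\end{description}
Here $A_d$ is the limiting Mach angle behind the centered waves created where the shocks meet. It is defined only if these waves do not reach vacuum. Assumption (A3) forces $\sin\theta>1-\G(\tau_2^e)$, so for a weakly nonconvex isentrope it admits only nearly flat wedges. None of these assumptions is needed.

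\begin{thm}[Main theorem]\label{main}
Assume {\rm(P)} and let $\theta\in(0,\pi/2)$. There is $\varepsilon_0=\varepsilon_0(\gamma,\mathcal S,\theta)>0$ such that, for every $\tau_0\in(\tau_1^e-\varepsilon_0,+\infty)$, system \eqref{SE} has a piecewise smooth weak solution, symmetric about the $\xi$-axis, with the following properties.
\begin{enumerate}
\item[(a)] The gas occupies a domain $\Omega=\{\xi>\mathcal V(\eta)\}$ with $\mathcal V$ Lipschitz. The density is positive in $\Omega$ and tends to zero at $\partial\Omega$. Outside a bounded region, the flow consists of the state at rest and the two planar waves.
\item[(b)] $\inf_\Omega q/c>1$.
\item[(c)] The only shocks are the planar ones and, in case {\rm(FSF)}, two post-sonic arcs $\mathrm{BG}$ and $\mathrm{DG}$ which meet at a point $\mathrm G$ of the $\xi$-axis. Along these arcs, oriented towards $\mathrm G$, the tangential pseudo-velocity is positive and $\tau_\bk$ decreases.
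\end{enumerate}
\end{thm}

One would like the same conclusion for all $\tau_0>1$. This is false.

\begin{thm}\label{neg}
\begin{enumerate}
\item[(i)] Assume {\rm(P)} and $\int_{\tau_0}^{\tau_1^e}\sqrt{-p'}\,\mathrm d\tau>c(\tau_1^e)$, which holds for all $\tau_0$ close to $1$. If $\theta$ is close to $\pi/2$, no shock from $\mathrm B$ with the properties in Theorem \ref{main}{\rm(c)} reaches the $\xi$-axis.
\item[(ii)] For every $\gamma\in(1,2)$ there are $\mathcal S$ satisfying {\rm(P)} and $1<\tau_0<\bar\tau<\tau_1^e$ with the following property. For all $\theta$ close to $\pi/2$, the maximal classical pseudo-supersonic solution of the Goursat problem with data on $\mathrm{PB}\cup\mathrm{PD}$ satisfies $\inf_{\{\tau\le\bar\tau\}}q/c=1$.
\end{enumerate}
\end{thm}

In (ii) the maximal solution is taken in its characteristic coordinates; see Section 3. The degeneracy there occurs in the convex part of the isentrope and does not involve the shocks.

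\subsection{Overview}
In \cite{LZ,Lai}, hyperbolicity comes from an invariant square for the two characteristic angles, which keeps both characteristic directions in a fixed half-plane. If $\theta+2\sigma_*>\pi/2$, the states behind the shocks already violate this. We let the square rotate from point to point along each level curve of the density, and require only that the rotation be monotone. This condition involves two points, and Lemma \ref{two} shows that it propagates. Doubling the space variable in a maximum principle is an old device, due to Kru\v zkov \cite{Kr} for parabolic equations. Thin wedges need an additional initial stage, in which the size of the square is controlled by an estimate on the van der Waals isentrope.

Sections 2 and 3 set up the equations. They are a form of the hodograph system of Li and Zheng \cite{LZ}, which was extended to general gases in \cite{Lai}. Section 4 proves Theorem \ref{main}. The construction of the post-sonic shocks in Section 4.1, and the idea of treating their back states as Cauchy data in the hodograph plane, are due to Lai \cite{Lai}. Section 5 proves Theorem \ref{neg}, and Section 6 lists what remains open. The properties of \eqref{van} that we need are proved in the appendix.

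\section{Characteristics and characteristic decompositions}
\subsection{Characteristic directions and characteristic angles}
We describe the directions $e_\pm$ of the $C_\pm$ characteristics and their normals $n_\pm$ by two angles $a$ and $b$:
\begin{align*}
e_+&=(-\cos a,-\sin a),& n_+&=(-\sin a,\cos a),\\
e_-&=(-\cos b,\sin b),& n_-&=(-\sin b,-\cos b).
\end{align*}
In the notation of \cite{Lai}, $a=\alpha-\pi$ and $b=\pi-\beta$. Put $A=(a+b)/2$, $\sigma=(a-b)/2$ and $L=c\cot A$. A pseudo-supersonic state has $0<A<\pi/2$ and
\begin{equation}\label{WX}
W-X=Le_\pm+cn_\pm=-q(\cos\sigma,\sin\sigma),\qquad q=c/\sin A.
\end{equation}
We have $e_\pm\cdot n_\mp=\sin2A$ and $n_+\cdot n_-=-\cos2A$. Also $\mathrm dn_+=e_+\mathrm da$ and $\mathrm de_+=-n_+\mathrm da$, and likewise for $n_-,e_-,b$.

\subsection{Characteristic equations and characteristic decompositions}
Define
\[
f(\lambda,A)=\sin2A-\G\tan A=(2\cos^2A-\G)\tan A,\qquad g=f\tan A+\G-1.
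\]
If $0<\G<2$, then $f$ is concave in $A$, positive on $(0,\bar A)$ and negative on $(\bar A,\pi/2)$. We consider the system
\begin{equation}\label{S}
a_r=f\lambda_r,\qquad b_s=f\lambda_s,\qquad \lambda_{rs}=g\lambda_r\lambda_s
\end{equation}
in characteristic coordinates $(r,s)$. Solutions are always required to satisfy $0<A<\pi/2$ and $\lambda_r,\lambda_s>0$. Put
\[
D_+=\lambda_r^{-1}\partial_r,\qquad D_-=\lambda_s^{-1}\partial_s,\qquad
z_+=\G+\cot A\,D_+b,\qquad z_-=\G+\cot A\,D_-a.
\]
Thus $D_\pm\lambda=1$ and $D_+a=D_-b=f$. The $z_\pm$ are multiples of the variables $\mathcal Z_\pm$ of \cite{Lai}.

\begin{prop}
With $k=2\cos^2A$, smooth solutions of \eqref{S} satisfy
\begin{gather}
D_\pm A=\big(\cos^2A-\G+\tfrac12z_\pm\big)\tan A,\qquad
D_\pm\sigma=\pm\big(\cos^2A-\tfrac12z_\pm\big)\tan A,\label{DA}\\
kD_\mp z_\pm=(k-\G)(2k-3)z_\pm+(\G-z_\pm)z_\mp.\label{Dz}
\end{gather}
\end{prop}
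\begin{proof}
Equations \eqref{DA} follow from the definitions. By \eqref{S},
\[
D_-D_+b=D_+f+g(f-D_+b),\qquad D_+f=f_AD_+A-\dot\G\tan A.
\]
Moreover $kf_A=2(k^2-k-\G)$ and $kg=(1-k)(k-2\G)$. When we apply $D_-$ to $z_+$, the terms containing $\dot\G$ cancel, and
\[
kD_-z_+=-(k-2\G+z_-)(z_+-\G)+(k^2-k-\G)(k-2\G+z_+)+(1-k)(k-2\G)(k-z_+).
\]
Expanding gives \eqref{Dz} for $z_+$. The other equation is symmetric.
\end{proof}

\section{Hodograph transformation}
\subsection{Return to the physical plane}
\begin{prop}\label{back}
For a solution of \eqref{S}, the equations
\begin{equation}\label{W}
D_+W=cn_-,\qquad D_-W=cn_+
\end{equation}
are compatible. Define $X$ by \eqref{WX} and put $\varphi=-q^2/2-h$. Then
\begin{equation}\label{X}
D_\pm X=\frac{cz_\pm}{\sin2A}\,e_\pm,\qquad D_\pm L=\G c\tan A-\frac{cz_\pm}{\sin2A}.
\end{equation}
Where $z_\pm>0$, the map $X$ is locally invertible, has negative Jacobian, and gives a solution of \eqref{SE}.
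\end{prop}
\begin{proof}
By \eqref{thermo} and \eqref{S},
\begin{equation}\label{weight}
D_-(c\lambda_r)=c\lambda_rf\tan A,\qquad D_+(c\lambda_s)=c\lambda_sf\tan A.
\end{equation}
Hence both equations \eqref{W} give $W_{rs}=\lambda_r\lambda_sf\tan A\,(Le_\pm+cn_\pm)$, which is the same vector for the two signs. Differentiating $X=W-Le_+-cn_+$, we get
\[
n_+\cdot D_+X=c(-\cos2A+f\cot A-1+\G)=0,\qquad e_+\cdot D_+X=\G c\tan A-D_+L.
\]
Together with \eqref{DA} and symmetry, this proves \eqref{X}. Next, $D_\pm\varphi=\G c^2-LD_\pm L=(W-X)\cdot D_\pm X$, so $\nabla\varphi=W-X$. Given the Bernoulli law, the mass equation reads $(c^2I-\nabla\varphi\otimes\nabla\varphi):\nabla W=0$. The matrix in parentheses is $-\frac12q^2(e_+\otimes e_-+e_-\otimes e_+)$, so the equation follows from $e_\mp\cdot D_\pm W=0$. Finally, $\det(e_+,e_-)=-\sin2A$.
\end{proof}

\subsection{The boundary value problem in characteristic coordinates}
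We solve \eqref{S} in $\{r\ge0,\ s\ge0,\ r+s\ge d\}$, where $d\ge0$. On the segment $\Gamma$ of the line $r+s=d$ we prescribe piecewise smooth Cauchy data $a,b,\lambda,\lambda_r,\lambda_s$, with $a,b,\lambda$ continuous. On the axes we prescribe
\begin{equation}\label{bc}
a=\theta,\quad\lambda_s=1\quad\text{on }r=0;\qquad b=\theta,\quad\lambda_r=1\quad\text{on }s=0.
\end{equation}
The data will be invariant under the exchange $(r,a)\leftrightarrow(s,b)$, which corresponds to reflection in the $\xi$-axis. On $r=0$ we have $z_-=\G$. By \eqref{W} and \eqref{X}, this axis is mapped to a cross characteristic of the upper planar fan, provided that its first point carries the state of that fan. In particular, $d=0$ and $\lambda(0,0)=\ln\tau_0$ give the Goursat problem for two fans at $\mathrm P$.

System \eqref{S} is semilinear in $(a,b,\lambda,\lambda_r,\lambda_s)$, with horizontal and vertical characteristics. Picard iteration (see \cite{LY}) gives a unique solution near $\Gamma$. The width of its domain depends only on bounds for $\lambda$, $\ln\lambda_r$, $\ln\lambda_s$ and $\ln\tan A$ in the data. The functions $a,b,\lambda$ are Lipschitz, and are smooth on the closed cells cut out by the horizontal and vertical lines through the break points of the data. Also $z_+$ is continuous along vertical lines and $z_-$ along horizontal lines.

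For $\Lambda>\max_\Gamma\lambda$, let $\U_\Lambda=\{\lambda\le\Lambda\}$ and $\Gamma_\Lambda=\{\lambda=\Lambda\}$. We say that the solution \emph{reaches the level $\Lambda$} if $\U_\Lambda$ is compact and $\Gamma_\Lambda$ is a decreasing graph joining the two axes. Since $D_-\ln\lambda_r=D_+\ln\lambda_s=g$, a bound for $\ln\tan A$ gives all the other bounds. Restarting from level curves, we obtain the following criterion.

\begin{lem}\label{cont}
Suppose that the solution reaches some level, and that $A$ stays in a fixed compact subset of $(0,\pi/2)$ as long as $\lambda\le\Lambda$. Then it reaches the level $\Lambda$.
\end{lem}

A lower bound for $A$ comes from the equation of steady expansion,
\begin{equation}\label{ell}
\dot\ell=(\cos^2\ell-\G)\tan\ell.
\end{equation}
Its solutions stay in $(0,\pi/2)$ while $\G\ge0$.

\begin{lem}\label{sign}
Suppose that $\G\ge0$ in the domain of the solution and $z_\pm\ge0$ on $\Gamma$. Then $z_\pm\ge0$ everywhere. Positivity of $z_-$ persists to the right, and positivity of $z_+$ persists upwards. If $\ell$ solves \eqref{ell} and $A>\ell$ on one level curve, then $A>\ell$ on all later ones.
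\end{lem}
\begin{proof}
Read \eqref{Dz} as a linear system $D_\mp z_\pm=B_\pm z_\pm+(\G/k)z_\mp$ with locally bounded $B_\pm$. Its coupling coefficient and its data are nonnegative, so integration along characteristics gives the first two claims. The third follows from \eqref{DA}, by comparison along horizontal and vertical segments.
\end{proof}

\section{Interaction of the planar waves}
In this section the gas and $\theta$ are fixed. In case (FSF), $\varepsilon=\ln(\tau_1^e/\tau_0)$ is small. In the other cases $\tau_0$ is fixed and we put $\varepsilon=0$.

\subsection{Shock waves in the interaction region}
Consider case (FSF). Solve the Goursat problem at $\mathrm P$, extending the data \eqref{bc} to negative $r$ and $s$. The solution exists on a fixed square centered at the origin and depends smoothly on $\varepsilon$, up to $\varepsilon=0$. At the origin $z_\pm=\G(\tau_0)>0$. So we get a smooth flow in a neighborhood of $\mathrm P$ of fixed size, which we take as the front state. The point $\mathrm B$ is $X(0,\varepsilon)$.

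Since $p''(\tau_2^e)\ne0$, the implicit function theorem extends $s_{po}$, and hence $m=m(\tau_\fr)$, smoothly across $\tau_1^e$. Near $\mathrm P$ define
\[
\chi=\sigma_\fr+\arcsin(m\tau_\fr/q_\fr),\qquad e=(-\cos\chi,-\sin\chi),\qquad n=(-\sin\chi,\cos\chi).
\]
Then $W_\fr-X=L_\bk e+m\tau_\fr n$ with $L_\bk>0$. Follow the integral curve of $e$ from $\mathrm B$, and denote differentiation along it by a prime. We have $\chi(\mathrm B)=\theta$, so the curve meets the $\xi$-axis at a point $\mathrm G$ after a length $O(\varepsilon)$. By \eqref{X}, on this arc
\[
\lambda_\fr'=\lambda^\circ+O(\varepsilon),\qquad \lambda^\circ:=\frac{\sin2\theta}{c(\tau_1^e)\G(\tau_1^e)}>0.
\]
Thus $\tau_\fr>\tau_1^e$ after $\mathrm B$, and \eqref{post} gives $\chi>a_\fr$. In the front frame, $e\cdot n_+=-\sin(\chi-a_\fr)<0$ and $e\cdot n_-=\sin(\chi+b_\fr)>0$. Hence $r$ increases and $s$ decreases along the arc, which therefore stays in the quadrant $r,s\ge0$. Let $\Sigma_1$ be the region bounded by $\mathrm{PB}$, $\mathrm{BG}$ and their mirror images.

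Define the back state by $\tau_\bk=s_{po}(\tau_\fr)$ and $W_\bk=W_\fr+m(\tau_\bk-\tau_\fr)n$. Then $W_\bk-X=L_\bk e+c_\bk n$. By \eqref{post}, $\mathrm{BG}$ is a post-sonic shock with the properties in Theorem \ref{main}(c). On its back side,
\[
a_\bk=\chi=\theta+O(\varepsilon),\qquad A_\bk=A_*+O(\varepsilon),\qquad \lambda_\bk'=O(\varepsilon),\qquad\lambda_\bk'\le0.
\]
Differentiating $n\cdot(W_\fr-X)=m\tau_\fr$ gives $L_\bk\chi'=(m\tau_\fr)'-n\cdot W_\fr'$. Up to errors $O(\varepsilon)$, we have $m'=0$, $L_\bk=c_\fr\cot\theta$, and $W_\fr'=c_\fr\lambda^\circ n_-$ in the front frame. Hence $\chi'=\lambda^\circ\sin2\theta+O(\varepsilon)$, and
\begin{equation}\label{stretch}
e\cdot W_\bk'=e\cdot W_\fr'+m(\tau_\bk-\tau_\fr)\chi'=c(\tau_2^e)\lambda^\circ\sin2\theta+O(\varepsilon).
\end{equation}
In the back frame, write $W_\bk'=c_\bk(P_+n_--P_-n_+)$. By \eqref{stretch}, $P_+$ is bounded above and below by positive constants. The Bernoulli law along the shock gives $c_\bk^2\lambda_\bk'=(W_\bk-X)\cdot W_\bk'$, that is,
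\begin{equation}\label{PP}
\lambda_\bk'=P_+-P_-.
\end{equation}

\subsection{Cauchy data and local solution}
We now specify the data on $\Gamma$, which we traverse with $r$ increasing. In case (FSF) it has three parts.
\begin{itemize}
\item The first part carries the back states of $\mathrm{BG}$. It is parametrized so that $r'=P_+$, and we set $\lambda_r=1$ and $\lambda_s=P_-/P_+=1+O(\varepsilon)$.
\item On the middle part, $\lambda=\lambda_g$ and $A=A_g$ keep their values at $\mathrm G$, and $\lambda_r=\lambda_s=1$. The angle $\sigma$ increases at the rate $\sin2A_g$, from its value $-\sigma_g=-\sigma_*+O(\varepsilon)<0$ at $\mathrm G$ to $\sigma_g$.
\item The last part is the mirror image of the first.
\end{itemize}
This determines $d$. In case (SF) only the middle part is present, with $\mathrm G=\mathrm P$ and $(\lambda_g,A_g,\sigma_g)=(\lambda_*,A_*,\sigma_*)$. In case (F) we take $d=0$. In all cases $\tau_2^i\le\tau\le\tau_*$ on $\Gamma$.

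We normalize $W$ in \eqref{W} to agree with the planar wave at $(0,d)$. By \eqref{PP} the data are compatible, and on the first part $W=W_\bk$. So $X$ traces $\mathrm{BG}$ there, in the direction $e_+$, and \eqref{X} gives $z_+>0$ and $z_-=0$. On the middle part, the identity
\begin{equation}\label{nn}
n_--n_+=2\cos A\,(\sin\sigma,-\cos\sigma)
\end{equation}
shows that $X\equiv\mathrm G$, so $z_\pm=0$. Thus Lemma \ref{sign} applies.

Let $T=\{r+s\ge d,\ r\le d',\ s\le d'\}$ be the triangle whose hypotenuse is the middle part; in case (F) it is the origin. In the other cases \eqref{Dz} gives $z_\pm=0$ on $T$, so $X$ collapses $T$ to $\mathrm G$. Its two legs carry the centered waves at $\mathrm G$. We claim that
\begin{equation}\label{pos}
z_\pm>0\quad\text{outside }\Gamma\cup T,
\end{equation}
including one-sided limits on the edges of cells. A horizontal line with $s>d'$ starts either on $r=0$, where $z_-=\G>0$, or on the first part of $\Gamma$, where $kD_+z_-=\G z_+>0$. Hence $z_->0$ on $\{s>d'\}\setminus\Gamma$. Integrating \eqref{Dz} vertically gives $z_+>0$ there. The set $\{r>d'\}$ is symmetric.

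We order the points of a level curve by writing $Z_1\preceq Z_2$ if $r(Z_1)\le r(Z_2)$. Fix $\delta\in(0,\theta)$ so small that
\begin{equation}\label{delta}
18\delta\le\sin(A_*-\delta)\cos(A_*-\delta).
\end{equation}

\begin{lem}\label{start}
There is $\lambda_1>\lambda_*$ such that, for all small $\varepsilon$, the solution reaches the level $\lambda_1$ and
\[
|a-A_*-\omega|<\delta,\qquad |b-A_*+\omega|<\delta\qquad\text{on }\Gamma_{\lambda_1},
\]
for some nondecreasing function $\omega:\Gamma_{\lambda_1}\to[-\sigma_*,\sigma_*]$.
\end{lem}
\begin{proof}
Let $\omega$ be $\frac12(r-s)\sin2A_*$, truncated at $\pm\sigma_*$. The first and last parts of $\Gamma$ have length $O(\varepsilon)$. So on $\Gamma$ the quantities $a-A_*-\omega$, $b-A_*+\omega$ and $\lambda-\lambda_*$ are $O(\varepsilon)$. The solution exists within a distance of $\Gamma$ that is independent of $\varepsilon$, with $\frac12\le\lambda_r,\lambda_s\le2$ and $f$ bounded. Thus $\Gamma_{\lambda_1}$ lies within distance $O(\lambda_1-\lambda_*+\varepsilon)$ of $\Gamma$. Integrate the first two equations of \eqref{S} and take $\lambda_1-\lambda_*$ small.
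\end{proof}

\subsection{A two-point maximum principle}
For numbers $\ell<\psi$ put
\[
M=\max\{a-\psi,\ \ell-b\},\qquad N=\min\{\psi-b,\ a-\ell\}.
\]
The inequalities $M<\omega<N$ say that $(a-\omega,b+\omega)$ lies in the square $(\ell,\psi)^2$. We say that a level curve has property $Q(\ell,\psi)$ if
\begin{equation}\label{Q}
M(Z_1)<N(Z_2)\qquad\text{whenever }Z_1\preceq Z_2.
\end{equation}
Taking $Z_1=Z_2$, we see that this implies $A<\psi$. The property survives if $\ell$ is decreased or $\psi$ is increased.

\begin{lem}\label{two}
Let $\ell<\psi<\pi/2$ be $C^1$ functions on an interval $I\subset[\lambda_1,\infty)$ which contains its left endpoint. Assume that $\ell+\psi>0$, $\dot\psi>0$, and
\begin{align}
f(\lambda,A)&<\dot\psi\qquad\text{for }\tfrac12(\ell+\psi)\le A\le\psi,\label{B1}\\
f(\lambda,A)&>\dot\ell\qquad\text{for }\max\{\ell,0\}<A\le\tfrac12(\ell+\psi).\label{B2}
\end{align}
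Assume also that the solution satisfies $A>\ell$ where $\lambda\in I$. If $Q(\ell,\psi)$ holds at the first level of $I$, then it holds at every level in $I$ that the solution reaches.
\end{lem}
\begin{proof}
Otherwise consider the first level at which \eqref{Q} fails. On it $M\le N$ at every point, and $M(Z_1)=N(Z_2)$ for some $Z_1\preceq Z_2$. We move both points to a slightly earlier level so that $M$ strictly increases and $N$ strictly decreases.

Suppose that $M(Z_1)=a-\psi$. Then $\ell-b\le a-\psi\le\psi-b$, so \eqref{B1} gives $D_+(a-\psi)<0$. We move $Z_1$ to the left. If $Z_1$ lies on $r=0$, we move it down this axis instead, using $a=\theta$ and $\dot\psi>0$. Suppose next that $M(Z_1)=\ell-b>a-\psi$. Then \eqref{B2} gives $D_-(\ell-b)<0$, and we move $Z_1$ down.

Symmetrically, if $N(Z_2)=\psi-b$, we move $Z_2$ down, or along the axis if it lies on $s=0$. Otherwise $N(Z_2)=a-\ell$, and we move $Z_2$ to the left.

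If $Z_1\ne Z_2$, then $Z_1$ is not on $s=0$ and $Z_2$ is not on $r=0$. So the moves are possible, and short moves keep the order. If $Z_1=Z_2$, then $\ell<\psi$ and $\ell<A$ give $\ell-b<N$ and $a-\ell>M$. Hence $M=a-\psi$ and $N=\psi-b$. The corresponding moves do not increase $r(Z_1)$ beyond $r(Z_2)$, so they keep the order in this case too. Thus \eqref{Q} fails at an earlier level, a contradiction.
\end{proof}

\subsection{Uniform hyperbolicity}
\begin{prop}\label{hyp}
The solution reaches every level, and $\sup A<\pi/2$.
\end{prop}
\begin{proof}
Let $\ell$ solve \eqref{ell} with $\ell(\lambda_1)=A_*-\delta$. By Lemmas \ref{sign} and \ref{start}, $A>\ell$ for $\lambda\ge\lambda_1$. In view of Lemma \ref{cont}, it suffices to bound $A$ from above.

Put $y=\sin\ell+\G-1$. Where $y\le0$ we have $\G\le1-\sin\ell<\cos^2\ell$. There $\dot\ell>0$, and $\dot y>0$ by Proposition \ref{vdw}(i). Also $y>0$ for large $\lambda$. Hence $\{y\le0\}$ is either empty or a compact interval $[\lambda_1,\lambda_2]$.

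\smallskip\noindent{\it Step 1: the initial stage.} Define
\[
j=\tfrac{10}9e^{\lambda-\lambda_1}-1,\qquad \Delta=j\sin\ell\cos\ell,\qquad \psi=\ell+\Delta.
\]
By \eqref{delta}, $A_*+\delta\le\psi(\lambda_1)<\pi/2$. Lemma \ref{start} gives $M<\omega<N$ on $\Gamma_{\lambda_1}$. Since $\omega$ is nondecreasing, $Q(\ell,\psi)$ holds there. If $y(\lambda_1)>0$, put $\lambda_3=\lambda_1$ and go to Step 2.

Otherwise we check the hypotheses of Lemma \ref{two} on $[\lambda_1,\lambda_2]$. There, by Proposition \ref{vdw}(ii),
\[
(1+j)\sin\ell\le\frac{10}9\,\frac{\tau}{\tau_2^i}\,(1-\G)\le\frac54,
\qquad\text{so}\qquad \Delta\le\Big(\frac54-\sin\ell\Big)\cos\ell.
\]
If $\sin\ell\ge\frac14$, then $\Delta\le\cos\ell<\frac\pi2-\ell$. If $\sin\ell<\frac14$, then $\Delta\le\frac54<\frac\pi2-\ell$. Thus $\psi<\pi/2$.

Let $\vartheta=\G/\cos^2\ell\in(0,1)$. Since $\dot\ell=f(\lambda,\ell)-\sin\ell\cos\ell$ and $\mathrm dj/\mathrm d\lambda=1+j$, we have
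\[
\dot\psi=f(\lambda,\ell)+K\Delta,\qquad K=1+(1-\vartheta)\cos2\ell>0.
\]
Moreover $K-f_A(\lambda,\ell)=(1+\vartheta)(1-\cos2\ell)>0$. By concavity, $f(\lambda,A)<\dot\psi$ for all $A\in[\ell,\psi]$. This proves \eqref{B1}, and also $\dot\psi>\dot\ell>0$.

Now let $A=\ell+x$ with $0\le x\le\Delta/2$. Then $x\le x_0\cos\ell$, where $x_0=\frac12(\frac54-\sin\ell)$. From $\cos A\ge\cos\ell-x\sin\ell-x^2/2$ we get
\[
\frac{\cos A}{\cos\ell}\ge1-x_0\sin\ell-\frac{x_0^2}2=1-\frac54x_0+\frac32x_0^2\ge\frac{71}{96}>\frac1{\sqrt2}.
\]
Therefore $f(\lambda,A)>(\cos^2\ell-\G)\tan A\ge\dot\ell$, which is \eqref{B2}.

The hypotheses just checked are strict inequalities on compact sets. So they hold on $[\lambda_1,\lambda_3]$ for some $\lambda_3>\lambda_2$. By Lemmas \ref{two} and \ref{cont}, the solution reaches the level $\lambda_3$, and $Q(\ell,\psi)$ holds there.

\smallskip\noindent{\it Step 2: the remaining levels.} For $\lambda\ge\lambda_3$ we have $\sin\ell>1-\G=\sin(2\bar A-\pi/2)$, that is, $2\bar A-\ell<\pi/2$. By Proposition \ref{vdw}(i), $\bar A$ decreases to a limit $\bar A_\infty<\pi/4$. Hence
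\[
\psi_0:=\max\Big\{\psi(\lambda_3),\ \bar A(\lambda_3),\ \sup_{\lambda\ge\lambda_3}(2\bar A-\ell)\Big\}<\frac\pi2.
\]
Choose a function $\psi_1$ on $[\lambda_3,\infty)$ with $\dot\psi_1>0$, $\psi_1>\psi_0$ and $\sup\psi_1<\pi/2$. Put $\ell_1=2\bar A-\psi_1$. Then $\ell_1<\psi_1$, $\ell_1<\ell<A$, and $Q(\ell_1,\psi_1)$ holds at the level $\lambda_3$. The midpoint of $\ell_1$ and $\psi_1$ is $\bar A$, and $\dot\ell_1<0<\dot\psi_1$. So \eqref{B1} and \eqref{B2} follow from the sign of $f$. Lemma \ref{two} gives $A<\psi_1$ at all later levels.
\end{proof}

\subsection{Estimates up to the vacuum}
\begin{lem}\label{angle}
There is $\sigma_0<\pi/2$ such that $|\sigma|\le\sigma_0$ for $\lambda\ge\lambda_1$.
\end{lem}
\begin{proof}
Let $\dot A_c=f(\lambda,A_c)$, with $A_c(\lambda_1)=\max\{A_*,\bar A(\lambda_1)\}<\pi/2$. Since $\bar A$ is a subsolution, $A_c\ge\bar A$, and $A_c$ is nonincreasing. Put $\tilde a=a-A_c$, $\tilde b=b-A_c$, and
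\begin{equation}\label{sig0}
\sigma_0=\max\{A_c(\lambda_1)-\theta+\delta,\ \theta-\bar A_\infty\}<\pi/2.
\end{equation}
Then $|\tilde a|,|\tilde b|\le\sigma_0$ on $\Gamma_{\lambda_1}$ by Lemma \ref{start}. Also $|\tilde a|\le\sigma_0$ on $r=0$ and $|\tilde b|\le\sigma_0$ on $s=0$.

Since $f$ is concave and $f(\lambda,0)=0\ge f(\lambda,A_c)$, every chord of $f$ with one end at $A_c$ has nonpositive slope. Thus
\[
D_+\tilde a=D_-\tilde b=-K(\tilde a+\tilde b)\qquad\text{for some }K\ge0.
\]
So whichever of $|\tilde a|$, $|\tilde b|$ is larger has a nonpositive derivative along its characteristic. It follows that, for any $\delta'>0$, their maximum cannot reach $\sigma_0+\delta'(1+\lambda-\lambda_1)$. Letting $\delta'\to0$ gives $|\sigma|=\frac12|\tilde a-\tilde b|\le\sigma_0$.
\end{proof}

\begin{lem}\label{nocav}
The centered waves do not reach vacuum: $\lambda$ is bounded on $T$.
\end{lem}
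\begin{proof}
There is nothing to prove in case (F). Otherwise $z_\pm=0$ on $T$. By \eqref{DA}, $A$ equals there the solution $\ell_g(\lambda)$ of \eqref{ell} with $\ell_g(\lambda_g)=A_g$, and $D_\pm\sigma=\pm\sin\ell_g\cos\ell_g$. Following the two characteristics from a point of $T$ back to $\Gamma$, we find
\begin{equation}\label{turn}
\int_{\lambda_g}^{\lambda}\sin\ell_g\cos\ell_g\,\mathrm d\lambda\le\sigma_g.
\end{equation}
Let $\Theta(A)=\sqrt3\arctan(\sqrt3\tan A)-A$. Its derivative $2\cos^2A/(1+2\sin^2A)$ is positive and decreasing, and $\Theta(\pi/3)>\pi/3$. Hence $\Theta(A)\ge\min\{A,\pi/3\}$. From $\G<3/2$ we get $\frac{\mathrm d}{\mathrm d\lambda}\Theta(\ell_g)\ge-\sin\ell_g\cos\ell_g$. Moreover $\ell_g\to0$, because $\lim\G>1$. So the limit of the integral in \eqref{turn} as $\lambda\to\infty$ is at least $\min\{A_g,\pi/3\}$.

On the other hand $\sigma_*<A_*$. By \eqref{star} and Proposition \ref{vdw}(iii),
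\[
\sin\sigma_*=\frac{\kappa-1}{\kappa+1}\sin(A_*+\theta)<\frac45<\sin\frac\pi3.
\]
Thus $\sigma_g<\min\{A_g,\pi/3\}$ for small $\varepsilon$, and \eqref{turn} bounds $\lambda$.
\end{proof}

\begin{lem}\label{low}
We have $\inf A>0$. Consequently $q\to0$ uniformly on $\Gamma_\Lambda$ as $\Lambda\to\infty$.
\end{lem}
\begin{proof}
Choose a level $\lambda_4$ beyond $\Gamma\cup T$ after which $1\le\G<3/2$. Then $(k-\G)(2k-3)\ge-\frac18$. By \eqref{pos}, $z_\pm$ have a positive lower bound on $\Gamma_{\lambda_4}$. Let $\zeta$ solve $2\dot\zeta=\zeta(\G-\frac14-\zeta)$, with $\zeta(\lambda_4)\in(0,\frac34)$ below this bound. Then $\zeta<\G-\frac14$, and $\zeta$ increases to $\lim\G-\frac14$.

Suppose that $\min\{z_+,z_-\}$ first reaches $\zeta$ at some point, say with $z_+=\zeta$. This point is not on $s=0$, where $z_+=\G$. By \eqref{Dz},
\[
kD_-z_+\ge\zeta(\G-\tfrac18-\zeta)>2\dot\zeta\ge k\dot\zeta
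\]
there, which is impossible. Hence $z_\pm>\zeta$, and $z_\pm\ge\G-\frac13$ for large $\lambda$. Now \eqref{DA} gives $D_\pm A\ge(\cos^2A-\frac{11}{12})\tan A$, so $A$ stays away from zero. Finally, $q=c/\sin A$ and $c=O(\tau^{(1-\gamma)/2})$.
\end{proof}

\subsection{Global solution in the physical plane}
\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: the vacuum boundary.} By \eqref{W}, \eqref{nn} and Lemma \ref{angle}, $W(\Gamma_\Lambda)$ is a graph $u=\mathcal V_\Lambda(v)$ with Lipschitz constant at most $\tan\sigma_0$. Extend it from its ends by half-lines in the directions $(\cos\theta,\pm\sin\theta)$. Since $|D_\pm W|=c$ is integrable in $\lambda$, these graphs converge uniformly to a Lipschitz graph $\mathcal V$. Put $\Omega=\{\xi>\mathcal V(\eta)\}$. Let $\mathcal C_\Lambda$ be the curve $X(\Gamma_\Lambda)$, extended by half-lines in the same directions. By Lemma \ref{low}, $\mathcal C_\Lambda$ converges uniformly to $\partial\Omega$ as a parametrized curve.

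\smallskip\noindent{\it Step 2: global inversion.} Parametrize the gas at rest by $\mathrm P+re_++se_-$, with $r,s\le0$ and $a=b=\theta$. Parametrize each upper planar fan by $X(0,s)+re_+$, $r\le0$, and the lower fans symmetrically. Together with $\U_\Lambda$, and $\Sigma_1$ in case (FSF), these are finitely many pieces. By \eqref{X}, each is mapped to the plane with nonpositive Jacobian. The images of their oriented boundaries cancel in pairs, except for $\mathcal C_\Lambda$.

Cut the unbounded pieces off at a large value of $\xi$, and close $\mathcal C_\Lambda$ by a vertical segment. By the degree formula, the total number of preimages of almost every point is the absolute value of the winding number of this closed curve about the point. Let $\Lambda\to\infty$ and remove the cut-off. We find that almost every point of $\Omega$ has exactly one preimage, and almost every other point has none.

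On the interior of each piece, with $T$ removed, the map is locally bi-Lipschitz by \eqref{X} and \eqref{pos}, and hence open. Therefore it is injective there, and the images of these open pieces are disjoint subsets of $\Omega$.

Let $K_\Lambda$ be the union of the images of the closed pieces. Away from $\mathcal C_\Lambda$, it is the set where the winding number is nonzero. So $\partial K_\Lambda\subset\mathcal C_\Lambda$, and every compact subset of $\Omega$ lies in some $K_\Lambda$. A point of $K_\Lambda\cap\partial\Omega$ would lie on $\mathcal C_{\Lambda'}$ for all $\Lambda'>\Lambda$. This is impossible, because for large $\Lambda'$ the curve $\mathcal C_{\Lambda'}$ lies in the open images, apart from two points which move with $\Lambda'$. Hence $K_\Lambda\subset\Omega$. Thus $\rho>0$ in $\Omega$, and $\rho\to0$ at $\partial\Omega$.

\smallskip\noindent{\it Step 3: conclusion.} By Proposition \ref{back}, \eqref{SE} holds in each piece. Along the common boundaries the state is either continuous or jumps across one of the post-sonic shocks constructed above. So we have a weak solution in $\Omega$. The mass flux vanishes at $\partial\Omega$, so the mass equation holds in the whole plane with $\rho=0$ outside $\Omega$. The interaction region is bounded because $W$ and $q$ are bounded on it. This proves (a). Property (b) follows from Proposition \ref{hyp} and Section 4.1, since $q/c$ only grows as one moves outwards along the straight characteristics of the planar waves. Property (c) was proved in Section 4.1.
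\end{proof}

\begin{rem}
Under (A2) and (A3), both $\sigma_*$ and $\bar A(\tau_2^e)-\theta$ are less than $\pi/4$. For small $\delta$, \eqref{sig0} then gives $\tan\sigma_0\le\cot\bar A_\infty=\sqrt{(\gamma+1)/(3-\gamma)}$. This recovers the Lipschitz bound of \cite{Lai} for the vacuum boundary of the interaction region.
\end{rem}

\section{Strong leading fans}
We now prove Theorem \ref{neg}. In this section $\lambda_0=\ln\tau_0$, $w=\int_{\lambda_0}^\lambda c\,\mathrm d\lambda$ and $\epsilon=\cos\theta$. The function $\sqrt{-p'}$ is not integrable at $\tau=1$, so $w\to\infty$ at any fixed level as $\tau_0\to1$.

\subsection{Non-existence of the shock pattern}
\begin{proof}[Proof of Theorem \ref{neg}{\rm(i)}]
Let $L_{\mathrm B}$ be the value of $L$ at $\mathrm B$ in the planar wave. It is the same on both sides of the double-sonic shock. By \eqref{X}, $LD_-L\le\G c^2$ along $\mathrm{PB}$, so $L_{\mathrm B}$ stays bounded as $\theta\to\pi/2$.

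Consider a shock from $\mathrm B$ as in Theorem \ref{main}(c), and let $L>0$ be its tangential pseudo-velocity. Along it, $\varphi'=L$ and $-\varphi=\frac12L^2+\frac12c_\bk^2+h(\tau_\bk)$. Hence
\[
LL'=-L+\G(\tau_\bk)c_\bk^2\lambda_\bk'\le-L,
\]
and the length of the shock is at most $L_{\mathrm B}$. But by \eqref{WX},
\[
\eta_{\mathrm B}-L_{\mathrm B}=(w-c)(\tau_1^e)\cos\theta-L_{\mathrm B}(1-\sin\theta)=(w-c)(\tau_1^e)\,\epsilon+O(\epsilon^2).
\]
This is positive for small $\epsilon$, so the shock cannot reach $\eta=0$.
\end{proof}

\subsection{Sonic degeneracy in the interaction of the fans}
Let $\lambda_0<\bar\lambda<\ln\tau_1^i$, and define
\begin{equation}\label{abel}
\mu(\lambda)=\int_{\lambda_0}^\lambda\G\tau c\,\mathrm d\lambda,\qquad
\mathcal I(\bar\lambda)=\int_{\lambda_0}^{\bar\lambda}
\frac{c-(1-\G/2)w}{\sqrt{\tau c}\,\sqrt{\mu(\bar\lambda)-\mu(\lambda)}}\,\mathrm d\lambda.
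\end{equation}

\begin{prop}\label{nec}
Suppose that the solution of the Goursat problem ($d=0$) reaches the level $\bar\lambda$ for a sequence of angles $\theta\to\pi/2$. Then $\mathcal I(\bar\lambda)\ge0$.
\end{prop}
\begin{proof}
By Lemma \ref{sign}, $z_\pm>0$, and $A\ge A_0>0$ with $A_0$ independent of $\theta$. By symmetry, $v=\eta=0$ on $r=s$. Constants below do not depend on $\theta$.

\smallskip\noindent{\it Step 1: $a\to\pi/2$ uniformly on the half $r\le s$.} Fix $0<\delta<A_0/2$. Suppose that $|a-\pi/2|\le\delta$ on this half up to some level. There we have
\[
A_0-\tfrac\pi2\le b<\tfrac\pi2+\delta,\qquad |\sigma|\le\tfrac\pi2-\tfrac12A_0.
\]
By \eqref{nn}, $v$ is monotone on level curves, so $0\le v\le\epsilon w$. Wherever $\eta\le0$, the identity $q\sin\sigma=\eta-v$ gives $\sigma\le0$. Then $b=A-\sigma\in(0,\pi)$, and $\eta_s\ge0$ by \eqref{X}. Following vertical lines from the diagonal, we conclude that $\eta\ge0$. Hence $\sigma\ge-C\epsilon$.

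Consider a horizontal interval on which $|a-\pi/2|\ge\delta/2$. If $a>\pi/2$ on it, then $b<\pi/2-\delta/2$ and $f\le1$. If $a<\pi/2$ on it, then $b=a-2\sigma$ and $A$ are at most $\pi/2-\delta/4$ for small $\epsilon$, and $f\ge-C_\delta$. In both cases $D_+v=-c\cos b\le-c\sin(\delta/4)$. So $\lambda$ varies by at most $C_\delta\epsilon$ on the interval. Since $a=\theta$ on $r=0$, we obtain $|a-\pi/2|\le\delta/2+C_\delta\epsilon<\delta$. By continuity in the level, this bound holds up to $\bar\lambda$ for small $\epsilon$.

\smallskip\noindent{\it Step 2: moment equations.} For integers $n\ge0$ put
\[
\Psi_n(b)=\cos b\,\tan^{2n}\Big(\frac\pi4-\frac b2\Big),\qquad
\mathcal E_n(A,\sigma)=\frac{\Psi_n(a)+\Psi_n(b)}{2\cos A\cos\sigma}.
\]
Since $\Psi_n(\pi-b)=-\Psi_n(b)$, the function $\mathcal E_n$ is smooth and even about $A=\pi/2$. Hence $f\partial_A\mathcal E_n$ is smooth up to $A=\pi/2$.

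On a level curve, $-\mathrm dv=2c\lambda_r\cos A\cos\sigma\,\mathrm dr$ and $\lambda_r\mathrm dr=-\lambda_s\mathrm ds$. Using the symmetry, and parametrizing the half $r\le s$ by $v$, we have
\[
\epsilon J_n(\lambda):=\int_{\Gamma_\lambda}\Psi_n(b)\,c\lambda_r\,\mathrm dr=\int_0^{\epsilon w}\mathcal E_n\,\mathrm dv.
\]
In the first integral $0\le r\le\lambda-\lambda_0$. Differentiating it and using \eqref{weight}, we get
\[
\epsilon\dot J_n=c\Psi_n(\theta)+\int_0^{\epsilon w}f\,\partial_A\mathcal E_n\,\mathrm dv.
\]
At $a=\pi/2$ we have $\mathcal E_n=\cot^{2n}A$. For $n\ge1$ we also have $\partial_A\mathcal E_n=(1-2n)\mathcal E_n/\sin2A$ there, and so
\[
f\,\partial_A\mathcal E_n=(n-\tfrac12)\big(\G\mathcal E_{n-1}+(\G-2)\mathcal E_n\big).
\]
By Step 1, this identity holds on the whole half up to a uniform error $o(1)$. Also $\Psi_n(\theta)=o(\epsilon)$ for $n\ge1$, and $J_0=w$. By induction and \eqref{thermo}, the functions $(\tau c)^{n-1/2}J_n$ converge uniformly to functions $I_n$ satisfying
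\[
I_0=\frac w{\sqrt{\tau c}},\qquad \frac{\mathrm dI_n}{\mathrm d\mu}=(n-\tfrac12)I_{n-1},\qquad I_n|_{\mu=0}=0.
\]

\smallskip\noindent{\it Step 3: positivity.} We have $\dot I_0=(c-(1-\G/2)w)/\sqrt{\tau c}$. Regard $\mathcal I$ as a continuous function of $\mu$. Abel's inversion formula for $n=0$, and then integration, give
\[
I_n(\mu)=\frac1\pi\int_0^\mu(\mu-\mu')^{n-1/2}\,\mathcal I(\mu')\,\mathrm d\mu'.
\]
Thus, for every real polynomial $\Pi$, at the level $\bar\lambda$ with $\bar\mu=\mu(\bar\lambda)$,
\[
\frac1\pi\int_0^{\bar\mu}\frac{\Pi(\bar\mu-\mu')^2}{\sqrt{\bar\mu-\mu'}}\,\mathcal I(\mu')\,\mathrm d\mu'
=\lim_{\epsilon\to0}\frac1{\epsilon\sqrt{\tau c}}\int_0^{\epsilon w}\Pi(\tau c\cot^2A)^2\,\mathrm dv\ge0.
\]
By the Weierstrass approximation theorem, $\mathcal I\ge0$ on $[0,\bar\mu]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}{\rm(ii)}]
The sign of $p''$ is that of $\gamma(\gamma+1)\mathcal S-6(\tau-1)^{\gamma+2}\tau^{-4}$. So there is a value $\mathcal S_c$ for which $p''>0$ except for a double zero at $\tau_c=4/(2-\gamma)$. For this gas $p'<0$. Choose $\tau_0$ so close to $1$ that $w>c$ at $\tau_c$.

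The numerator in \eqref{abel} is then negative at $\tau_c$, while $\mu(\ln\tau_c)-\mu(\lambda)=O((\tau_c-\tau)^3)$. Therefore $\mathcal I(\bar\lambda)\to-\infty$ as $\bar\lambda\uparrow\ln\tau_c$. Fix $\bar\tau=e^{\bar\lambda}\in(\tau_0,\tau_c)$ with $\mathcal I(\bar\lambda)<0$.

For $\mathcal S$ slightly below $\mathcal S_c$, property (P) holds and $\mathcal I(\bar\lambda)$ is still negative. Moreover $\tau_1^e\to\tau_c$ as $\mathcal S\uparrow\mathcal S_c$. Indeed, both inflection points tend to $\tau_c$, we have $p'(\tau_1^e)=p'(\tau_2^e)>p'(\tau_2^i)$, and the limiting $p'$ is strictly increasing. So we may assume $\bar\tau<\tau_1^e$.

By Proposition \ref{nec}, for all $\theta$ close to $\pi/2$ the solution does not reach the level $\bar\lambda$. Since $A$ is bounded below by Lemma \ref{sign}, Lemma \ref{cont} gives $\sup_{\{\tau\le\bar\tau\}}A=\pi/2$.
\end{proof}

\section{Conclusion and further remarks}
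For the potential flow of the gas \eqref{van}, the expansion problem is now solved at every angle in cases (F) and (SF), and in case (FSF) for weak leading fans. In case (F) there are no shocks, so the solution also satisfies the isentropic Euler equations.

We have not determined the exact set of $(\tau_0,\theta)$ for which the conclusion of Theorem \ref{main} holds, nor whether $\varepsilon_0$ can be chosen independently of $\theta$. Theorem \ref{neg} does not exclude weak solutions with a different structure. It suggests that dense, nearly flat wedges lead to a problem of mixed type.

\section{Appendix: van der Waals gas equation of state}
Part (i) below shows that (A1) always holds. It was verified for $\gamma$ close to $1$ in the appendix of \cite{Lai}.

\begin{prop}\label{vdw}
Every isentrope \eqref{van} with property {\rm(P)} satisfies:
\begin{enumerate}
\item[(i)] $\dot\G>0$ for $\tau>\tau_2^i$, and $\G\to(\gamma+1)/2\in(1,3/2)$ as $\tau\to\infty$;
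\item[(ii)] $(1-\G)\tau<\frac98\tau_2^i$ for $\tau\ge\tau_2^i$;
\item[(iii)] $\tau_2^e<9\tau_1^e$, and hence $\kappa<9$ in all three cases.
\end{enumerate}
\end{prop}
\begin{proof}
Put $x=(2-\gamma)\tau$, $Y=\tau c^2=\gamma\mathcal S\tau^3(\tau-1)^{-\gamma-1}-2>0$, and $\nu=\dot Y/Y=3-2\G$. Then $\dot Y=(Y+2)(x-3)/(\tau-1)$. For $x>3$ this gives
\[
\dot\nu=\nu(H-\nu),\qquad H=\frac{x-4}{\tau-1}+\frac3{x-3},\qquad
\frac{\mathrm dH}{\mathrm dx}=\frac{4-\gamma^2}{(x-2+\gamma)^2}-\frac3{(x-3)^2}<0.
\]

(i) At $\tau_2^i$ we have $\nu=3$ and $\dot\nu\le0$. So $x>3$ and $H\le3$ there, which means $x\ge4$. Since $H$ decreases, $\nu>H$ for all $\tau>\tau_2^i$. Hence $\dot\nu<0$. The limit follows directly from \eqref{van}.

(ii) Let $y=4\tau/\tau_2^i$, so that $4\le y\le x<\tau$. Then
\[
H\le1+\frac6{(x-1)(x-3)}\le1+\frac6{(y-1)(y-3)}.
\]
The claim is that $\nu<1+9/y$. It holds for $y<9/2$, because $\nu\le3$. At a first point of equality we would have
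\[
\dot\nu\le\Big(1+\frac9y\Big)\Big(\frac6{(y-1)(y-3)}-\frac9y\Big)<-\frac9y,
\]
since $2y(y+9)<27(y-1)(y-3)$ for $y\ge9/2$. This is impossible, as $-9/y$ is the derivative of $1+9/y$ in $\lambda$.

(iii) Let $x_1$ and $x_2\ge4$ correspond to $\tau_1^e$ and $\tau_2^e$. We have $\mathrm dY/\mathrm dx=2(x-3)K(x)$, where $K$ is a positive multiple of $\tau^2(\tau-1)^{-\gamma-2}$ and so decreases. Hence $Y(x)-Y(3)-K(3)(x-3)^2$ is nonnegative for $x<3$ and nonpositive for $x>3$. Therefore
\[
\frac Y{x^3}\ge\frac{Y(3)+K(3)}8\quad(x\le2),\qquad
\frac Y{x^3}\le\frac{Y(3)}{27}+\frac{4K(3)}{81}\quad(x\ge3).
\]
The function $Y/x^3$ is proportional to $-p'$, so it takes the same value at $x_1$ and $x_2$. Thus $x_1>2$.

Suppose that $x_2\ge9x_1$, so that $x_2>18$. Since $K$ decreases, so does $Y/(x-3)^2$ for $x>3$. Hence $Y(yx_2)/Y(x_2)\ge(6y-1)^2/25$ for $\frac16\le y\le1$. By \eqref{post} and \eqref{thermo},
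\[
\frac12>\frac{h(\tau_1^e)-h(\tau_2^e)}{c(\tau_2^e)^2}
=\int_{x_1/x_2}^1\frac{Y(yx_2)}{Y(x_2)}\,\frac{\mathrm dy}{y^2}
\ge\int_{1/6}^1\frac{(6y-1)^2}{25y^2}\,\mathrm dy=\frac{35-12\ln6}{25}>\frac12.
\]
This contradiction completes the proof.
\end{proof}

\end{document}
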